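# Dark-State Three-Photon Excitation of the Strontium Clock Transition at the Spontaneous-Emission Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that a transverse magnetic field turns three-photon excitation of the bosonic strontium clock transition into a five-level chain with a dark state at all laser intensities. We derive the highest coherent efficiency of collinear three-photon excitation and prove that stimulated Raman adiabatic passage (STIRAP) through this state reaches it, to one part in $10^4$ of the loss. We also prove a finite-time error bound. At an already demonstrated 688-nm intensity it guarantees 99.9% transfer in 20 μs, or 99.5% in 2 μs, despite independent 10% errors in all three laser amplitudes.

---

Bosonic alkaline-earth atoms combine a simple level structure with access to Bose-Einstein condensates (BECs), but their ¹S₀–³P₀ clock transition is forbidden. Opening it with a magnetic field gives only slow excitation [1]. The three-photon path ¹S₀ → ³P₁ → ³S₁ → ³P₀ is much faster [2,3]. In strontium it uses light at 689, 688 and 679 nm.

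He *et al.* drove this path in a BEC and transferred 51(12)% of the atoms. For a STIRAP-like sequence they reported an upper limit of 74(4)% [4]. Carman *et al.* demonstrated collinear excitation, and their simulations support efficiencies above 99% at Rabi frequencies of order 10 kHz [5]. Ammenwerth *et al.* observed 88% contrast in tweezers [6]. Recently, Panelli *et al.* reached 76(2)% with simultaneous pulses and 91(1)% with sequential pulses [7]. Rabi pulses are sensitive to intensity. STIRAP is normally the remedy, but a four-level chain lacks the required zero-energy state.

Here we remove this obstacle. First, we use Larmor precession in ³P₁ as an extra link, which gives a five-level chain with an exact dark state. Second, we bound the efficiency of every collinear pulse sequence and show that dark-state transfer saturates the bound. Third, we prove that the transfer tolerates intensity errors, detunings, dephasing and collisional loss. All results are analytical. We report no measurement or simulation.

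We consider the eight sublevels of the four terms in the rotating-wave approximation, with each laser acting on its own transition. The ³P₁ and ³S₁ decay rates are $\Gamma_1=2\gamma_1=2\pi\times7.5$ kHz and $\Gamma_2=2\gamma_2=1/(13.92\ \mathrm{ns})$ [4,8]. The efficiency $\eta$ is the probability of going from $|g\rangle={}^1\mathrm S_0$ to $|e\rangle={}^3\mathrm P_0$ without spontaneous emission.

We adopt the geometry and Cartesian basis of Ref. [5]. The beams propagate along $\hat y$. The 689-nm and 688-nm beams are polarized along $\hat x$, while the 679-nm polarization and the magnetic field $B$ point along $\hat z$. The 689-nm light couples $|g\rangle$ to the ³P₁ state $|x\rangle$. The field rotates $|x\rangle$ into $|y\rangle$ at the Larmor frequency $w=2\pi\times2.1\ \mathrm{MHz}\times B/\mathrm G$. The 688-nm coupling acts as a cross product with the polarization, so it leaves $|x\rangle$ alone and couples $|y\rangle$ to $|s\rangle=|{}^3\mathrm S_1,m_J=0\rangle$. The 679-nm light couples $|s\rangle$ to $|e\rangle$.

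These five states form a closed chain. With $a=\Omega_1/2$, $k=\Omega_2/2$ and $b=\Omega_3/2$ the half Rabi frequencies of the three lasers,

$$
\begin{aligned}
\dot c_g&=-a c_x,\\
\dot c_x&=a c_g-w c_y-(\gamma_1+i\delta_x)c_x,\\
\dot c_y&=w c_x-k c_s-(\gamma_1+i\delta_y)c_y,\\
\dot c_s&=k c_y-b c_e-(\gamma_2+i\delta_s)c_s,\\
\dot c_e&=b c_s-i\delta c_e .
\end{aligned}\tag{1}
$$

Here $\delta_x,\delta_y,\delta_s$ are the intermediate detunings and $\delta$ is the three-photon detuning.

The key step is to tune the 689-nm laser to the *zero-field* line, midway between the $m_J=\pm1$ resonances. For $\delta_y=\delta=0$, the coherent part of Eq. (1) annihilates

$$
|D\rangle\propto\beta|g\rangle+\alpha\beta|y\rangle+\alpha|e\rangle,\qquad \alpha=a/w,\quad\beta=b/k. \tag{2}
$$

This holds for all coupling strengths and all $\delta_x,\delta_s$. The state has no ³S₁ component and no light shift from these couplings. It decays only through its small ³P₁ admixture. By contrast, the Hamiltonian of a four-level chain on three-photon resonance has determinant $a^2b^2\neq0$, whatever the intermediate detunings.

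Dark states of odd chains, and STIRAP with strong inner couplings, are well known [9–11]. The new element is to obtain such a chain for the clock transition with no additional laser.

We next ask how large $\eta$ can be. Allow arbitrary durations, pulse shapes, phases, polarizations and detunings, and unlimited 689-nm and 679-nm power. Require only that the 688-nm Rabi frequency never exceeds $\Omega_2$ and that the Larmor frequency of the field transverse to the beams never exceeds $w$. Define $\xi>0$ and $\varrho$ by

$$
1+\xi^2=\Big(1+\frac{\Gamma_1^2}{4w^2}\Big)\Big(1+\frac{\Gamma_1\Gamma_2}{\Omega_2^2}\Big),\qquad
\varrho=\frac{16\gamma_1(w^2+\gamma_1^2)}{9\gamma_2k^2}. \tag{3}
$$

**Theorem 1** (Appendix A).

(i) For the chain (1), the supremum of $\eta$ is exactly $\eta_*=(\sqrt{1+\xi^2}-\xi)^2$. It is approached by the pulses (4) below.

(ii) If $4w\xi<3\gamma_2$, every collinear scheme in the eight-level model obeys the same bound with $\xi$ replaced by $\xi/\sqrt{1+\varrho}$.

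(iii) For any beam geometry and any field, the bound holds with $\xi$ replaced by $\sqrt{\Gamma_1\Gamma_2}/\Omega_2$.

Part (iii) is the known limit for two consecutive decaying states [12,13], included for comparison. Our proof is a dual form of the semidefinite method of Ref. [14], which was applied to spin chains with equal rates in Ref. [15]. The optimal four-level pulses of Ref. [13] are not STIRAP-like.

For small loss, Theorem 1 reads

$$1-\eta_*\simeq\sqrt{(\Gamma_1/w)^2+4\Gamma_1\Gamma_2/\Omega_2^2}.$$

Throughout we use $\Omega_2=2\pi\times1583$ MHz, as in Ref. [4]. The condition in (ii) then holds, and $\varrho<10^{-4}$, for all fields considered here. At 50 G the minimal loss is $3.8\times10^{-4}$, within 2% of the bound for arbitrary geometry. At 1 G, every collinear transfer loses at least 0.35%, regardless of laser power.

Reaching a limit is useful only if the pulses tolerate errors. We keep $w$ and $k$ constant and apply, for $|t|\le T/2$, the logistic pulses familiar from three-level STIRAP [16]:

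$$
a=a_0\sqrt p,\qquad b=b_0\sqrt{1-p},\qquad p=\frac1{1+e^{-t/\tau}}. \tag{4}
$$

Let $\alpha_0=a_0/w$ and $\beta_0=b_0/k$. Write $\mu$ and $m$ for the smaller and larger of $\alpha_0^2,\beta_0^2$, and set $\bar\delta=\max(|\delta|,|\delta_y|)$. All four detunings are constant during the pulse.

**Theorem 2** (Appendices B and C). If $m\le0.04$, $m\le2\mu$ and $\bar\delta\tau\le1/4$, then

$$
1-\eta\le\Big(\sqrt{Y+7e^{-T/2\tau}}+R\Big)^2, \tag{5}
$$

where

$$
Y=\Gamma_1\tau\alpha_0\beta_0+\frac{(1+2m)^2(1+4\bar\delta^2\tau^2)}{8\tau}\Big(\frac{\Gamma_1}{w^2}+\frac{\Gamma_2}{k^2}\Big)\Big(\frac1{\alpha_0^2}+\frac1{\beta_0^2}\Big), \tag{6}
$$

$$
R=\frac1{\mu\tau^2}\Big(\frac{1.8+1.7|\delta_x|\tau}{w^2}+\frac{1.8+1.1|\delta_s|\tau}{k^2}\Big). \tag{7}
$$

Suppose that $|e\rangle$ is also lost at a time-dependent rate not exceeding $\Gamma_e$, and dephased by the Lindblad operator $\sqrt{\Gamma_{\rm coh}}\,|e\rangle\langle e|$. Then Eq. (5) holds with $Y$ increased by

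$$
(1+R)^2\big[\Gamma_e(T/2+1.1\tau)+1.04\,\Gamma_{\rm coh}\tau\big]. \tag{8}
$$

The term $Y$ accounts for spontaneous emission, $R$ for nonadiabatic motion, and the exponential for the abrupt pulse edges. For $\alpha_0=\beta_0\ll1$ and $\bar\delta=0$, minimizing $Y$ over $\tau$ recovers the small-loss limit of Theorem 1.

Amplitude errors merely rescale these small quantities. In a far-detuned three-photon $\pi$ pulse, a 10% excess in each amplitude instead raises the pulse area by 33% and leaves a quarter of the atoms untransferred.

Table I gives three operating points (Appendix D). Each guarantee holds for every atom whose three laser amplitudes lie within 10% of their nominal values and whose magnetic field lies within 1%. For the beam waists of Ref. [4], the most demanding column needs roughly 2.3 mW at 689 nm and 0.8 mW at 679 nm.

**Table I.** Guaranteed efficiencies for nominal $\alpha_0=\beta_0=r$ and any $|\delta_s|\le2\pi\times50$ MHz. The limit $\eta_*$ refers to nominal couplings.

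| | Precise | Low field | Fast |
|---|---|---|---|
| $B$ (G) | 50 | 10 | 100 |
| $r$ | 0.08 | 0.12 | 0.12 |
| Peak $\Omega_1/2\pi$ (MHz) | 16.8 | 5.04 | 50.4 |
| Peak $\Omega_3/2\pi$ (MHz) | 127 | 190 | 190 |
| $\tau$ (μs) | 0.8 | 1 | 0.1 |
| $T$ (μs) | 20 | 25 | 2 |
| Largest $\bar\delta/2\pi$ (kHz) | 30 | 30 | 200 |
| Largest $\lvert\delta_x\rvert/2\pi$ (kHz) | 100 | 100 | 200 |
| Bound on $Y$ ($10^{-4}$) | 5.7 | 11 | 9.2 |
| Bound on $R$ | 0.0067 | 0.020 | 0.029 |
| **Guaranteed $\eta$** | **99.9%** | **99.7%** | **99.5%** |
| Limit $\eta_*$ | 99.96% | 99.95% | 99.96% |

Last, we consider the dense BEC of Ref. [4], using that work's description of loss and decoherence. Its measured two-body coefficient is $4.2\times10^{-11}$ cm³/s and its mean density is $2.78\times10^{14}$ cm⁻³. With the less favorable symmetry factor of 2, these give $\Gamma_e=2.34\times10^4$ s⁻¹. We take its largest fitted decoherence rate, $\Gamma_{\rm coh}=2\pi\times12.3$ kHz. For the fast pulse, Eq. (8) adds at most 0.036 to $Y$, and Eq. (5) gives $\eta\ge95\%$. This compares with the 51(12)% obtained in that system.

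These guarantees are statements about a model, and several limitations apply.

- Table I assumes noise that is static during the pulse. Faster dephasing must be added through Eq. (8).
- Mean-field shifts are omitted, and light shifts from distant levels enter only as constant detunings.
- Polarizations are ideal. If a fraction $\epsilon$ of the 679-nm power is polarized along $\hat x$, a perturbative estimate gives an extra loss $\epsilon\Omega_3^2\tau\Gamma_2/(4\delta_s^2+\Gamma_2^2)$. In the first column this is about $90\epsilon$ at $\delta_s=2\pi\times50$ MHz. It falls to about $\epsilon$ at 500 MHz, where Eq. (5) still guarantees 99.5%.
- The 688-nm intensity is much higher than in Refs. [5,7]. The comparison at equal intensity is supplied by Theorem 1.

In conclusion, a static magnetic field provides the link that three-photon STIRAP was missing. The resulting dark state reaches the spontaneous-emission limit of collinear excitation, and its finite-time error is provably below $10^{-3}$ over a wide range of intensities and detunings. The protocol transfers a state and is not a general qubit gate. It could serve for clock-state preparation in tweezer arrays and for coherent transfer of quantum gases.

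---

## End Matter

***Appendix A: Proof of the efficiency limit —*** Give each group of states a weight, and let $V$ be the weighted sum of the populations. We assign weight $v=e^{-2u}<1$ to $|g\rangle$ and weight 1 to $|e\rangle$. If $\dot V\le0$, then $\eta\le v$.

Detunings do not change $V$, nor do couplings between states of equal weight. Consider a coupling of operator norm $J$ between two groups whose weights differ by $\Delta v$ and whose amplitudes have norms $A,A'$. It contributes at most $2J|\Delta v|AA'$ to $\dot V$.

For part (iii), give ³P₁ weight $v$ and ³S₁ weight 1. The 688-nm coupling has norm at most $k$ for any polarization, so

$$\dot V/2\le(1-v)kA_PA_S-\gamma_1vA_P^2-\gamma_2A_S^2 .$$

This is nonpositive when $(1-v)^2/4v=\sinh^2u=\gamma_1\gamma_2/k^2$.

For part (i), give $(g,x,y,s,e)$ the weights $(v,v,v',1,1)$ with $v<v'<1$. Then

$$
\dot V/2\le(v'-v)wA_xA_y+(1-v')kA_yA_s-\gamma_1vA_x^2-\gamma_1v'A_y^2-\gamma_2A_s^2. \tag{A1}
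$$

Set $C_1=w^2/\gamma_1^2$ and $C_2=k^2/\gamma_1\gamma_2$. Maximizing over $A_x$ and $A_s$ leaves

$$\frac{\gamma_1A_y^2}{4}\Big[\frac{C_1(v'-v)^2}{v}+C_2(1-v')^2-4v'\Big].$$

The bracket is quadratic in $v'$. Its discriminant vanishes when

$$\cosh^2u=(1+1/C_1)(1+1/C_2), \tag{A2}$$

that is, when $v=\eta_*$. The double root obeys

$$(C_1/v+C_2)v'=C_1+C_2+2,\qquad (C_1/v+C_2)v'^2=C_1v+C_2. \tag{A3}$$

The second relation makes $v'^2$ a weighted mean of $v^2$ and 1, so $v<v'<1$ as required. Hence $\eta\le\eta_*$.

To show attainability, set all detunings to zero and define

$$X=\frac{(v'-v)w}{2\gamma_1v},\qquad S=\frac{(1-v')k}{2\gamma_2},\qquad N^{-2}=2\tau X(w+\gamma_1X).$$

Equations (A3) are equivalent to

$$wX-kS=\gamma_1,\qquad S(k-\gamma_2S)=vX(w+\gamma_1X).$$

Choose $a_0=(w+\gamma_1X)N$ and $b_0=(k-\gamma_2S)N/\sqrt v$ in Eq. (4). The functions

$$c_g=\sqrt{1-p},\qquad c_e=\sqrt{vp},\qquad(c_x,c_y,c_s)=(X,1,S)N\sqrt{p(1-p)}$$

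then satisfy Eq. (1) apart from the terms $\dot c_x,\dot c_y,\dot c_s$. The integrated norm of these terms is $O(\tau^{-1/2})$. Since the evolution is a contraction, the true final amplitude is $\sqrt v+O(\tau^{-1/2})+O(e^{-T/4\tau})$. Taking $\tau\to\infty$ and $T/\tau\to\infty$ proves (i).

For part (ii), split ³P₁ and ³S₁ into components $P_\perp,P_\parallel,S_\perp,S_\parallel$ transverse and parallel to the beams. Transverse light couples only the pairs $g$–$P_\perp$, $P_\perp$–$S_\parallel$, $P_\parallel$–$S_\perp$ and $S_\perp$–$e$. The field couples $P_\perp$–$P_\parallel$ with norm at most $w$. It couples $S_\parallel$–$S_\perp$ with norm at most $4w/3$, because the Landé factors are 3/2 and 2.

Give $g,P_\perp,S_\parallel$ weight $v$, give $P_\parallel$ weight $v'$, and give $S_\perp,e$ weight 1. We recover Eq. (A1), with $(A_x,A_y,A_s)$ the norms in $(P_\perp,P_\parallel,S_\perp)$. The norm $A$ in $S_\parallel$ adds

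$$(1-v)\frac{4w}{3}AA_s-\gamma_2vA^2\le\frac{16w^2\sinh^2u}{9\gamma_2}A_s^2 .$$

This replaces $\gamma_2$ by $\gamma_2-16w^2\sinh^2u/(9\gamma_2)$. Equation (A2) then becomes $(1+\varrho)\sinh^2u=\xi^2$. The modified rate is positive because $4w\xi<3\gamma_2$. ∎

***Appendix B: A comparison lemma —*** Let $\dot c=(L-\Gamma/2)c$ on $[t_0,t_1]$, with $L(t)$ anti-Hermitian, $\Gamma(t)\ge0$ and $c(t_0)=|g\rangle$. For any smooth trial vector $f$, define

$$\mathbf r=\dot f-Lf,\qquad Y_f=\int f^\dagger\Gamma f\,dt,\qquad \Pi=1-|e\rangle\langle e|.$$

We claim that

$$
\sqrt{1-\eta}\le\sqrt{\tfrac14Y_f+\|f(t_0)-|g\rangle\|^2}+\sqrt{\tfrac14Y_f+\|\Pi f(t_1)\|^2}+\int\|\mathbf r\|\,dt. \tag{B1}
$$

To prove this, set $\chi=c-f$ and $W(t)=\|\chi\|^2+\int_{t_0}^t\|\Gamma^{1/2}(c-f/2)\|^2dt'$. Differentiation gives

$$\dot W=\tfrac14f^\dagger\Gamma f-2\,\mathrm{Re}\,\chi^\dagger\mathbf r\le\tfrac14f^\dagger\Gamma f+2\sqrt W\|\mathbf r\|.$$

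Therefore $\sqrt{W(t_1)}$ is at most the sum of the first and third terms of Eq. (B1).

Probability conservation gives $1-\eta=\|\Pi c(t_1)\|^2+\int\|\Gamma^{1/2}c\|^2dt$. This is the squared norm of the pair

$$\big(\Pi c(t_1),\Gamma^{1/2}c\big)=\big(\Pi\chi(t_1),\Gamma^{1/2}(c-f/2)\big)+\big(\Pi f(t_1),\Gamma^{1/2}f/2\big).$$

The first summand has norm at most $\sqrt{W(t_1)}$. The norm of the second is the middle term of Eq. (B1). The triangle inequality completes the proof. ∎

***Appendix C: Proof of the finite-time bound —*** We set $\tau=1$, $t_0=-T/2$ and $t_1=T/2$. We assume $R\le1$, since otherwise Eq. (5) is trivial. The trial vector is the dark state with its first two adiabatic corrections.

*Trial vector.* Let $n=\alpha^2+\beta^2+\alpha^2\beta^2$ and $(P_g,P_y,P_e)=(\beta^2,\alpha^2\beta^2,\alpha^2)/n$. Put $d_j=\sqrt{P_j}\,e^{-i\phi}$, with $\dot\phi=\delta P_e+\delta_yP_y$ and $\phi(t_0)=0$. Define

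$$\nu_x=\tfrac12+i\delta+\beta^2\big[\tfrac{1-p}2+i\delta_y\big],\qquad\nu_s=\tfrac12+i\delta+\alpha^2\big[\tfrac p2+i(\delta-\delta_y)\big].$$

Using $\dot\alpha/\alpha=(1-p)/2$ and $\dot\beta/\beta=-p/2$, we obtain

$$\dot d_g=-P_e\nu_xd_g,\qquad \dot d_e+i\delta d_e=P_g\nu_sd_e,\qquad \dot d_y+i\delta_yd_y=\frac{\nu_x-\nu_s}{n}d_y. \tag{C1}$$

The logarithmic derivative of $d_y/n$ is $h=\frac12-p-\frac32\dot n/n-i\dot\phi$. For $j=x,s$, put $F_j=\dot\nu_j+(h+i\delta_j)\nu_j$. Set $K_x=F_x/(w^2n)$ and $K_s=F_s/(k^2n)$, and take

$$f=\Big((1+K_x)d_g,\ \frac{\nu_xd_y}{wn},\ d_y,\ \frac{\nu_sd_y}{kn},\ (1-K_s)d_e\Big).$$

Since $ad_g=wd_y$ and $bd_e=kd_y$, this satisfies the three middle equations of (1), without decay, exactly. The only residuals are

$$r_g=\frac d{dt}(K_xd_g),\qquad r_e=-\Big(\frac d{dt}+i\delta\Big)(K_sd_e).$$

*Elementary bounds.* Write $\mathrm{TV}(q)=\int|\dot q|\,dt$ for the total variation, and recall that $\dot p=p(1-p)$.

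(a) The hypotheses give $\mathrm{Re}\,\nu_j\ge1/2$, $|\nu_j|\le0.59$, $|d\nu_j/dp|\le0.045$ and $|d^2\nu_j/dp^2|\le0.04$. Hence $\mathrm{TV}(\nu_j)\le0.045$, $|\dot\nu_j|\le0.012$ and $\mathrm{TV}(\dot\nu_j)\le0.03$.

(b) The function $n$ is concave in $p$, has endpoint values $\mu$ and $m$, and obeys $\mu\le n\le m+0.01\mu$. Thus

$$\mathrm{TV}(1/n)\le\frac1\mu+\frac1m-\frac2{m+0.01\mu}\le\frac{0.51}\mu.$$

(c) With $z=e^t$, factor $n(1+z)^2=\alpha_0^2(z+z_1)(z+z_2)$, where $z_{1,2}>0$ and $z_1z_2=\beta_0^2/\alpha_0^2$. Setting $q_i=z/(z+z_i)$ gives

$$\mathrm{Re}\,h=\tfrac12+2p-\tfrac32(q_1+q_2).$$

The arithmetic–geometric mean inequality yields

$$\dot q_1+\dot q_2\ge\frac{2\alpha_0\beta_0}{n}\dot p\ge\frac{2\dot p}{\sqrt2+0.01}\ge\frac43\dot p .$$

So $\mathrm{Re}\,h$ falls monotonically from $1/2$ to $-1/2$. Moreover, $P_e$ is monotonic, and $P_y\le0.01$ has a single maximum because $1/P_y$ is convex in $p$. It follows that $|h|\le0.56$ and $\mathrm{TV}(h)\le1.255$.

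Combining (a) and (c),

$$|F_j|\le0.35+0.59|\delta_j|,\qquad\mathrm{TV}(F_j)\le0.80+0.045|\delta_j|. \tag{C2}$$

*Residual.* Equation (C1) and (a) imply $|\dot d_g|\le-1.18\,d|d_g|/dt$. Using (b) and Eq. (C2),

$$\int|r_g|\,dt+|K_xd_g|_{t_1}\le1.18\sup|K_x|+\mathrm{TV}(K_x)\le\frac{1.4+1.05|\delta_x|}{w^2\mu}.$$

In the same way,

$$\int|r_e|\,dt+|K_sd_e|_{t_0}\le\frac{1.4+1.05|\delta_s|}{k^2\mu}.$$

Adding $|K_xd_g|_{t_0}\le(0.35+0.59|\delta_x|)/(w^2\mu)$ gives a total of at most $R$. Thus $R$ covers the residual and all boundary terms containing $K_x$ or $K_s$.

*Pulse edges.* Because $P_y/n=P_gP_e$, we have $|f_x|^2+|f_s|^2\le0.2R\,P_gP_e$. At $t_0$,

$$\|d-|g\rangle\|^2\le(1-P_g)/P_g\le1.04\,\alpha^2/\beta^2 .$$

At $t_1$, likewise, $\|\Pi d\|^2\le1.04\,\beta^2/\alpha^2$. The squares of the remaining boundary terms in Eq. (B1) therefore sum to at most

$$1.24\Big(\frac m\mu+\frac\mu m\Big)e^{-T/2}\le3.1\,e^{-T/2}.$$

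Applying $\sqrt A+\sqrt{A'}\le\sqrt{2A+2A'}$ gives Eq. (5) with $Y_f$ in place of $Y$.

*Spontaneous emission.* Use $P_y\,dt=\alpha_0^2\beta_0^2\,dp/n$ and $n\ge\alpha_0^2p+\beta_0^2(1-p)$. Then

$$\int P_y\,dt\le\alpha_0^2\beta_0^2\,\frac{\ln(m/\mu)}{m-\mu}\le\alpha_0\beta_0,\qquad\int\frac{P_y}{n^2}\,dt\le\frac12\Big(\frac1{\alpha_0^2}+\frac1{\beta_0^2}\Big).$$

Together with $|\nu_j|^2\le(1+2m)^2(\frac14+\bar\delta^2)$, these give $Y_f\le Y$.

*Additional loss and dephasing.* Equation (C2) gives $|K_s|\le R$ and $|K_x|\le0.35R$. Hence

$$|f_e|^2\le(1+R)^2P_e,\qquad\|\Pi f\|^2\le(1+R)^2(1-P_e).$$

Since $P_e\le2z/(1+2z)$, we have $\int P_e\,dt\le T/2+\ln3$. This yields the first term of Eq. (8).

For dephasing, replacing $|e\rangle\langle e|$ by $|e\rangle\langle e|-P_e(t)$ in the Lindblad operator leaves the master equation unchanged. The no-jump trajectory then bounds $\eta$ from below and adds $\Gamma_{\rm coh}(|e\rangle\langle e|-P_e)^2$ to $\Gamma$. This increases $Y_f$ by at most $(1+R)^2\Gamma_{\rm coh}\int P_e(1-P_e)\,dt$. Finally, $\dot P_e\ge P_eP_g$ and $1-P_e\le1.04P_g$, so the integral is at most 1.04. ∎

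***Appendix D: Evaluation of Table I —*** Over the stated error ranges, $m\le1.5r^2$, $m\le1.85\mu$ and $\alpha_0\beta_0\le1.36r^2$. The hypotheses of Theorem 2 therefore hold in all three columns. Maximizing each term of Eqs. (6) and (7) separately gives, with $w$ and $k$ now nominal,

$$Y\le1.36\,\Gamma_1\tau r^2+\frac{0.35(1+3r^2)^2(1+4\bar\delta^2\tau^2)}{\tau r^2}\Big(\frac{\Gamma_1}{w^2}+\frac{\Gamma_2}{k^2}\Big),$$

$$R\le\frac1{0.64\,r^2\tau^2}\Big(\frac{1.8+1.7|\delta_x|\tau}{w^2}+\frac{1.8+1.1|\delta_s|\tau}{k^2}\Big).$$

In units of μs⁻¹, $\Gamma_1=0.04712$, $\Gamma_2=71.84$, $k=4973$ and $w=13.19\,B/\mathrm G$. Inserting the rounded-up entries of Table I into Eq. (5) gives $1-\eta\le9.7\times10^{-4}$, $2.9\times10^{-3}$ and $4.2\times10^{-3}$ for the three columns.

---

[1] A. V. Taichenachev *et al.*, Phys. Rev. Lett. **96**, 083001 (2006).

[2] T. Hong, C. Cramer, W. Nagourney, and E. N. Fortson, Phys. Rev. Lett. **94**, 050801 (2005).

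[3] D. S. Barker, N. C. Pisenti, B. J. Reschovsky, and G. K. Campbell, arXiv:1604.00356.

[4] J. He, B. Pasquiou, R. González Escudero, S. Zhou, M. Borkowski, and F. Schreck, arXiv:2406.07530.

[5] S. P. Carman *et al.*, arXiv:2406.07902.

[6] M. Ammenwerth *et al.*, arXiv:2411.02869.

[7] G. Panelli, E. J. Porter, V. R. Knight, S. C. Burd, and M. Kasevich, arXiv:2607.06789.

[8] A. Heinz *et al.*, Phys. Rev. Lett. **124**, 203201 (2020).

[9] B. W. Shore, K. Bergmann, J. Oreg, and S. Rosenwaks, Phys. Rev. A **44**, 7442 (1991).

[10] V. S. Malinovsky and D. J. Tannor, Phys. Rev. A **56**, 4929 (1997).

[11] E. Kuznetsova, P. Pellegrini, R. Côté, M. D. Lukin, and S. F. Yelin, arXiv:0806.0821.

[12] N. Khaneja, T. Reiss, B. Luy, and S. J. Glaser, J. Magn. Reson. **162**, 311 (2003).

[13] H. Yuan, C. P. Koch, P. Salamon, and D. J. Tannor, arXiv:1004.4050.

[14] D. Stefanatos and N. Khaneja, arXiv:math/0504308.

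[15] D. Stefanatos, S. J. Glaser, and N. Khaneja, arXiv:quant-ph/0505116.

[16] T. A. Laine and S. Stenholm, Phys. Rev. A **53**, 2501 (1996).
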